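\documentclass{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=1.2in]{geometry}

\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lemma}[thm]{Lemma}
\newtheorem{corollary}[thm]{Corollary}
\newtheorem{conj}[thm]{Conjecture}
\theoremstyle{definition}
\newtheorem{definition}[thm]{Definition}
\numberwithin{equation}{section}

\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\RHom}{RHom}
\DeclareMathOperator{\Ext}{Ext}
\DeclareMathOperator{\End}{End}
\DeclareMathOperator{\Fac}{Fac}
\DeclareMathOperator{\ann}{ann}
\newcommand{\op}{\mathrm{op}}
\newcommand{\CC}{\mathbb{C}}
\newcommand{\ZZ}{\mathbb{Z}}
\newcommand{\udim}{\underline{\dim}\,}
\newcommand{\za}{\alpha}
\newcommand{\zb}{\beta}
\newcommand{\zg}{\gamma}
\newcommand{\zL}{\Lambda}

\begin{document}

\title{Tilting theory of the knot cluster}
\author{Claude}
\date{Autonomous unpublished manuscript}

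\begin{abstract}
Bazier-Matte and Schiffler attached to a prime link diagram a quiver $Q$, a Jacobian algebra $B$, and a module $T(a)$ for every segment $a$. They proved that the $F$-polynomials of these modules come from one cluster, the knot cluster, and that an involution exchanges this cluster with the initial one.

We lift their theorem to modules. The sum $T=\oplus_a T(a)$ is $\tau$-tilting, its endomorphism algebra is opposite to $\zL=B/\ann T$, and it induces a duality of order two on the derived category of $\zL$.

This settles the two remaining parts of their conjecture. The quiver of $\End_B(T)$ is always $Q^{\op}$. The assertion that $T$ is a tilting $B$-module is false for a knot with six crossings, and we give a necessary and sufficient condition for it. As an application, every link has a diagram for which the whole conjecture holds, and another one for which $B$ is infinite dimensional.
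\end{abstract}

\maketitle
\setcounter{tocdepth}{1}
\tableofcontents

\section{Introduction}

A \emph{cluster algebra} \cite{FZ} is a commutative ring whose generators are produced from a quiver by mutation and are grouped into overlapping families called clusters. Much of the theory rests on a passage to representations. One chooses a potential on the quiver \cite{DWZ}, and then cluster variables are modelled by modules over the Jacobian algebra, and clusters by support $\tau$-tilting modules \cite{AIR}. The modules carry more information than the variables, since they also have morphisms and extensions.

The \emph{Alexander polynomial} of a link can be written as a sum over the Kauffman states of a diagram, taken relative to any one of its segments \cite{Ka}. Bazier-Matte and Schiffler found that the states are the submodules of a module \cite{BMS1}, and that the state sums of the different segments form a cluster \cite{BMS2}. In this article we determine the morphisms and the extensions between their modules.

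\subsection{The knot cluster}
Let $K$ be a prime link diagram with $n$ crossing points. Its quiver $Q$ has the $2n$ segments as vertices. Let $B$ be the Jacobian algebra of $K$, let $T(a)$ be the $B$-module of the segment $a$, and put $T=\oplus_a T(a)$. The definitions are recalled in sections~\ref{sect prelim} and~\ref{sect states}.

\begin{conj}\cite[Conjecture 1.3]{BMS1}\label{conj}
\begin{itemize}
\item[(a)] $T$ is a tilting $B$-module.
\item[(b)] $\End_B(T)$ has Gabriel quiver $Q^{\op}$.
\item[(c)] The summands of $T$ correspond to the variables of one cluster.
\item[(d)] This cluster is the image of the initial cluster under a cluster automorphism of order two.
\end{itemize}
\end{conj}

The main theorem of \cite{BMS2} establishes (c) and (d) on the level of $F$-polynomials. By \cite[Theorems 1.3 and 1.5]{BMS2}, there are a seed $(\mathbf x_t,\mathbf y_t,Q_t)$ and an involution $\sigma$ of the set of segments with the following properties. The variable $x_{\sigma(a);t}$ has the $F$-polynomial of $T(a)$, and so specializes to the Alexander polynomial. The map $\sigma$ identifies $Q$ with $Q_t^{\op}$. Finally, $x_a\mapsto x_{\sigma(a);t}$ is a cluster automorphism of order two. The cluster $\mathbf x_t$ is the \emph{knot cluster}.

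\subsection{Statement of the main result}
Let $\zL=B/\ann T$. This algebra is finite dimensional even when $B$ is not. We write $\Fac T$ for the class of quotients of finite sums of copies of $T$.

\begin{thm}\label{thm main}
Let $K$ be a prime link diagram.
\begin{itemize}
\item[(a)] $T$ is a $\tau$-tilting $B$-module: the $T(a)$ are indecomposable and pairwise non-isomorphic, and $\Ext^1_B(T,\Fac T)=0$. Moreover, $T(a)$ is determined among all $B$-modules by the set of dimension vectors of its submodules.
\item[(b)] There is a second action of $B$ on $T$ that commutes with the first, and a linear involution of $T$ exchanges the two actions. The second action induces an isomorphism
\[\zL^{\op}\cong\End_B(T),\]
and the Gabriel quiver of this algebra is $Q^{\op}$.
\item[(c)] $T$ is a tilting and a cotilting $\zL$-module. The functor $\mathbb D=\RHom_\zL(-,T)[1]$ is a duality of $D^b(\operatorname{mod}\zL)$ with $\mathbb D^2\cong\mathrm{id}$. It exchanges $e_a\zL[1]$ and $T(a)$, for every segment $a$.
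\end{itemize}
\end{thm}

Shifted projectives model the initial cluster variables. Thus the three parts lift the cluster, the isomorphism of quivers and the automorphism of \cite{BMS2} to modules. Part (b) proves Conjecture~\ref{conj}(b), and it turns the symmetry $\dim T(a)_j=\dim T(j)_a$ of \cite[Theorem 1.7]{BMS2} into a symmetry of a bimodule. Part (c) proves Conjecture~\ref{conj}(a) with $\zL$ in place of $B$.

\subsection{Tilting over the Jacobian algebra}
The passage from $B$ to $\zL$ cannot be avoided. In section~\ref{sect example} we show that \emph{Conjecture~\ref{conj}(a) is false} for the knot $[2,1,1,2]$, which is the first example in \cite{BMS2}. The next result says exactly when it is true.

\begin{thm}\label{thm criterion}
For a prime link diagram, the following are equivalent.
\begin{itemize}
\item[(i)] $T$ is a tilting $B$-module.
\item[(ii)] $B=\zL$.
\item[(iii)] The right $\zL$-module $\zL$ has injective dimension at most one.
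\item[(iv)] There is no nonzero $\zL$-module $X$ with $\Hom(T,X)=0=\Hom(X,T)$.
\end{itemize}
\end{thm}

The criterion is homological, and we do not claim a list of the diagrams that satisfy it. For a given diagram, formula (\ref{eq relations}) reduces it to a finite computation in linear algebra.

\subsection{Applications}
The validity of the conjecture depends on the diagram and puts no restriction on the link.

\begin{thm}\label{thm links}
\begin{itemize}
\item[(a)] Let $q\ge m\ge2$. If $K$ is the closure of the braid $(s_1s_2\cdots s_{m-1})^q$ on $m$ strands, with any of its crossings switched, then $T$ is a tilting $B$-module. Every link has a diagram of this form. Hence every link has a prime diagram for which all four parts of Conjecture~\ref{conj} hold.
\item[(b)] Every link has a prime diagram for which $B$ is infinite dimensional. For such a diagram, Conjecture~\ref{conj}(a) fails.
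\end{itemize}
\end{thm}

We also obtain explicit formulas. Let $g_a(j)$ be the number of markers of the maximal Kauffman state relative to $a$ that touch the segment $j$, minus $1$ if $j\ne a$.

\begin{corollary}\label{cor}
The vector $g_a$ is the $g$-vector of the module $T(a)$. The matrix $G=(g_a(j))_{a,j}$ satisfies $G^2=I$, and
\[\dim e_a\zL e_b=\dim\Hom_B(T(a),T(b))=\sum_j g_a(j)\dim T(b)_j.\]
The algebra $\zL$ has injective dimension at most two on both sides.
\end{corollary}

\subsection{About the proofs}
We use neither mutations nor an induction on the diagram. The central tool is a reciprocity law, Proposition~\ref{prop reciprocity}, which compares the maximal states relative to all segments at once. It produces the second action. The cokernel of an arrow under this action has a simple socle, and a count of dimensions then forces all extension groups to vanish. We rely on \cite{BMS2} only for parts (c) and (d) of the conjecture, which we do not reprove.

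\subsection{Relation to other work}
Schiffler and Whiting \cite{SW} constructed tilting modules for a family of 2-bridge links, over a somewhat simpler quiver. This was the evidence for Conjecture~\ref{conj}. M\'esz\'aros, Musiker, Sherman-Bennett and Vidinas \cite{MMSV} showed by dimer methods that each state sum is an $F$-polynomial. The submodule lattice of a single $T(a)$ is studied in \cite{BMS3}, and is extended to decorated planar graphs by Cerulli Irelli, Fiorenza, Landi and Matteucci \cite{CFLM}. To our knowledge, parts (a) and (b) of the conjecture have remained open.

The treatment of states by height functions and coboundaries is that of Propp \cite{Pr}, see also \cite{CFLM}. Our model of $T(a)$, and the complex in section~\ref{sect complex}, are adapted from the perfect matching modules of \c{C}anak\c{c}{\i}, King and Pressland and their resolutions \cite{CKP}. The step from a faithful $\tau$-rigid module to a tilting module is a standard one \cite{AIR}.

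\subsection{Organization of the article}
Sections~\ref{sect prelim} and~\ref{sect states} fix notation and describe $T(a)$. Section~\ref{sect example} contains the counterexample. Theorem~\ref{thm main} and Corollary~\ref{cor} are proved in section~\ref{sect proof}, Theorem~\ref{thm criterion} in section~\ref{sect criterion}, and Theorem~\ref{thm links} in section~\ref{sect appl}.

\section{Preliminaries}\label{sect prelim}

\subsection{Link diagrams}
Diagrams are drawn on the sphere. We call $K$ \emph{prime} if it is connected, has $n\ge 2$ crossing points, and no two regions have more than one segment in common. This is the form in which primeness is used in \cite{BMS1,BMS2}. It implies that the two endpoints of a segment are distinct, and that the four regions at a crossing point are distinct. The condition is needed for the $T(a)$ to be different, because two segments between the same two regions have the same states. Neither this condition nor any of the objects below depends on which strand is on top at a crossing point.

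\subsection{The Jacobian algebra}
Let $Q'$ be the quiver whose vertices are the segments, with an arrow from each segment to the next one in clockwise order around each crossing point. Every crossing point gives a \emph{crossing cycle} of length four, and every region gives a \emph{region cycle}. These cycles are the \emph{faces} of a cell decomposition of the sphere. Every arrow lies in one face of each kind, and every vertex has two incoming and two outgoing arrows.

By primeness, $Q'$ has no multiple arrows, and its 2-cycles are the region cycles of the bigons. Deleting these gives $Q$. For an arrow $\zb$, we denote by $\zb^-$, $\zb^+$ and $\zb^*$ the preceding, the following and the opposite arrow in its crossing cycle.

The potential $W$ is the sum of the crossing cycles minus the sum of the region cycles, and $B$ is the completed Jacobian algebra of $(Q',W)$ over $\CC$. The relation of an arrow $\za$ equates the two paths that complete $\za$ to a face. In particular, an arrow of a bigon equals a path of length three, so the Gabriel quiver of $B$ is contained in $Q$. The four faces at a vertex $j$, read as cycles from $j$ to $j$, give the same element $z_j\in B$, and $z=\sum_j z_j$ is central.

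Paths are composed from left to right. Modules are finite dimensional right modules, that is, nilpotent representations that satisfy the relations. We write $S_j$ for the simple module at $j$ and $D$ for the vector space dual. For a statement $P$, the symbol $[P]$ is $1$ if $P$ holds and $0$ otherwise.

A function $\omega$ on the arrows is extended additively to paths, and an arrow is identified with its indicator function. For a function $\varphi$ on the vertices and $\za\colon j\to j'$, put $\delta\varphi(\za)=\varphi(j')-\varphi(j)$. Since the sphere is simply connected, an integer valued $\omega$ that vanishes on all faces is of the form $\delta\varphi$, with $\varphi$ unique up to a constant.

\subsection{Tilting modules}
An $A$-module $T$ is \emph{tilting} if it has projective dimension at most one, $\Ext^1_A(T,T)=0$, and there is an exact sequence $0\to A\to T^0\to T^1\to0$ with $T^0,T^1\in\operatorname{add}T$. It is \emph{cotilting} if $DT$ is tilting. A tilting module is faithful, and it induces a derived equivalence between $A$ and its endomorphism algebra \cite{Ha}. For finite dimensional algebras, the condition $\Ext^1(T,\Fac T)=0$ is equivalent to $\tau$-rigidity \cite{AIR}.

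We need one more known fact. A finite dimensional Jacobian algebra is the endomorphism algebra of a cluster-tilting object in a 2-Calabi--Yau category \cite{Am,KY}. It therefore has injective dimension at most one over itself \cite{KR}.

\section{Kauffman states and the link diagram module}\label{sect states}

\subsection{States}
Fix a segment $a$. The arrows of the two region cycles through $a$ are the \emph{rim arrows} of $a$, and their vertices form the \emph{rim} $H(a)$. A \emph{state} relative to $a$ is a function $M$ from the arrows of $Q'$ to $\ZZ_{\ge0}$ that has the value $0$ on these two faces and the value $1$ on every other face. An arrow with $M(\za)=1$ is a \emph{marker}. A path without markers is \emph{free}.

States are given by spanning trees \cite{Ka}. Shade the regions like a checkerboard, and let $\Gamma$ be the plane graph whose vertices are the shaded regions and whose edges are the crossing points. Choose a spanning tree of $\Gamma$. Direct it towards the shaded region at $a$, and direct the dual tree towards the unshaded region at $a$. Placing the marker of each crossing point in the region from which its directed edge starts gives a state.

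\begin{lemma}\label{lem cycles}
For a state $M$ relative to $a$, the only free simple oriented cycles are the two region cycles through $a$.
\end{lemma}
\begin{proof}
Let $\zg$ be a simple oriented cycle. The crossing faces of its arrows all lie on one side of $\zg$; let $U$ be the closed disc on that side. Suppose $U$ contains $v$ crossing faces and $f$ region faces, of which $\varepsilon$ pass through $a$. Then $U$ contains $v$ markers, and $f-\varepsilon$ of them are not on $\zg$. So $M(\zg)=v-f+\varepsilon$.

Let $\ell$ be the number of vertices at which the two arrows of $\zg$ lie in the same crossing cycle. These vertices lie on one crossing face of $U$, and all other vertices of $U$ lie on two. Thus $U$ has $2v+\ell/2$ vertices and $4v$ arrows. Euler's formula gives $v-f=\ell/2-1$, so
\[M(\zg)=\ell/2-1+\varepsilon.\]
If $\zg$ is free then $\ell\in\{0,2\}$. If $\ell=2$, then $\zg$ passes from one region to another at one segment and returns at a different segment, which contradicts primeness. If $\ell=0$, then $\zg$ is a region cycle, and being free it passes through $a$.
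\end{proof}

\begin{lemma}\label{lem max}
\textup{(a)} For a state relative to $a$, every vertex is the source of a free arrow if and only if every vertex has a free path to $a$. Exactly one state $M_a$ has this property.

\textup{(b)} Every arrow that starts in $H(a)$ and is not a rim arrow is a marker of $M_a$.
\end{lemma}
\begin{proof}
(a) If every vertex is the source of a free arrow, then following such arrows leads to a free cycle, and by Lemma~\ref{lem cycles} to $a$. The converse is clear, since the arrows at $a$ are free.

For existence, take any state $M$ and let $\psi(j)$ be the minimum of $M$ on the paths from $j$ to $a$. Then $M+\delta\psi$ is a state, and the minimizing paths are free for it. If two states $M$ and $M'=M+\delta\psi$ have the property, with $\psi(a)=0$, then the $M$-free paths to $a$ give $\psi\le0$ and the $M'$-free paths give $\psi\ge 0$.

(b) Otherwise the arrow would lie on a free closed path through $a$, hence on a free simple cycle. This contradicts Lemma~\ref{lem cycles}.
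\end{proof}

The counterclockwise transposition at $j$ moves two markers from the outgoing to the incoming arrows of $j$. So $M_a$ is the \emph{maximal state} in the sense of \cite{BMS1}.

\subsection{The module $T(a)$}
Let $h(a,j)$ be the minimum of $M_a$ on the paths from $a$ to $j$. By Lemma~\ref{lem max}(b), it vanishes exactly for $j\in H(a)$.

\begin{definition}\label{def T}
$T(a)$ is the representation with $T(a)_j=\CC[z]/(z^{h(a,j)})$, on which an arrow $\za$ acts as multiplication by $z^{M_a(\za)}$.
\end{definition}

The maps are well defined, because $h(a,j')\le h(a,j)+M_a(\za)$ for $\za\colon j\to j'$. The relation of a rim arrow holds since $T(a)$ vanishes on the rim. In the relation of any other arrow $\za$, both paths act by $z^{1-M_a(\za)}$. Long paths act by zero, by Lemma~\ref{lem cycles}. Hence $T(a)$ is a $B$-module, and $z\in B$ acts as multiplication by $z$.

The submodules of $T(a)$ are the spaces $L(u)=\oplus_j z^{u(j)}T(a)_j$ with $0\le u\le h(a,-)$ and $M_a-\delta u\ge0$. Conversely, every state is $M_a-\delta u$ for a unique $u$ with $u(a)=0$. The free paths to $a$ give $u\ge0$, and the paths from $a$ give $u\le h(a,-)$. Thus submodules correspond to states, and a counterclockwise transposition at $j$ raises the dimension at $j$ by one.

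The module of \cite{BMS1} has the same property \cite[Theorem 6.9]{BMS1}. So its submodules have the same dimension vectors as those of $T(a)$, and Proposition~\ref{prop unique} will show that the two modules are isomorphic.

\begin{lemma}\label{lem mirror}
The reflection of $K$ in a great circle has Jacobian algebra $B^{\op}$, and its module at the segment $a$ is $DT(a)$.
\end{lemma}
\begin{proof}
The reflection reverses all arrows and keeps the states. The state $M'=M_a-\delta h(a,-)$ has a free path from $a$ to every vertex, so it is the maximal state of the reflected diagram. The minimum of $M'$ on the paths from $j$ to $a$ is $h(a,j)$. Identify $\CC[z]/(z^h)$ with its dual by taking the coefficient of $z^{h-1}$ in a product. Then the transpose of the map of $\za$ is multiplication by $z^{M'(\za)}$.
\end{proof}

\section{A counterexample}\label{sect example}

Let $K$ be the diagram of the knot $[2,1,1,2]$, labelled as in \cite[Example 1.15]{BMS2}. Its crossing cycles are
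\[(1,10,2,11),\ (10,4,9,5),\ (7,11,6,12),\ (12,8,1,7),\ (2,5,3,6),\ (4,8,3,9),\]
and its region cycles are
\[(2,5,10),\ (2,11,6),\ (1,7,11),\ (3,9,5),\ (4,9),\ (7,12),\ (1,10,4,8),\ (3,6,12,8).\]
The rim of the segment $2$ is $\{2,5,6,10,11\}$. The markers of $M_2$ are
\[11\to1,\quad 10\to4,\quad 6\to12,\quad 7\to12,\quad 5\to3,\quad 9\to4.\]
The arrows $1\to7$, $4\to8$ and $3\to9$ are free, so $h(2,j)\le1$ for all $j$. By the symmetry of dimension (Lemma~\ref{lem symmetry}, or \cite[Theorem 1.7]{BMS2}), we have $\dim T(a)_2\le1$ for all $a$. Hence $z_2$ annihilates $T$.

On the other hand, consider the four paths
\[(2,11,1,10,2),\qquad(2,5,3,6,2),\qquad(2,5,10,2),\qquad(2,11,6,2),\]
which represent $z_2$. None of their arrows lies in a bigon. Therefore, applying a relation to a subpath of one of them yields another one of the four. The sum of the coefficients of these four paths is thus a continuous linear form that vanishes on the Jacobian ideal, and so $z_2\ne0$ in $B$. It follows that $T$ is not faithful, and hence not a tilting $B$-module.

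\section{Proof of the main theorem}\label{sect proof}

\subsection{Reciprocity of the maximal states}
For an arrow $\zb$, let $Z(\zb)$ be the set of segments $j$ such that $\zb$ is a marker of $M_j$.

\begin{prop}\label{prop reciprocity}
For all arrows $\zb\colon b\to b'$ and $\za\colon j\to j'$, we have
\begin{equation}\label{eq reciprocity}
M_{b'}(\za)-M_b(\za)=M_{j'}(\zb)-M_j(\zb)+[\za=\zb^-]-[\za=\zb^+].
\end{equation}
Moreover, $Z(\zb)$ is disjoint from $H(b')$ and contains the source $c$ of $\zb^-$. Every vertex of $Z(\zb)$ has an $M_{b'}$-free path to $c$ that stays in $Z(\zb)$.
\end{prop}
\begin{proof}
Let $R,R^-,R^+$ be the region cycles of $\zb,\zb^-,\zb^+$. The regions at $b$ are $R,R^-$, and those at $b'$ are $R,R^+$. Hence
\[\omega_\zb=M_{b'}-M_b-\zb^-+\zb^+\]
vanishes on every face. Write $\omega_\zb=\delta\varphi_\zb$ with $\varphi_\zb(b)=0$. We will show that $\varphi_\zb(j)=M_j(\zb)$, which is (\ref{eq reciprocity}). The other assertions then follow from Steps 1 and 2.

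\emph{Step 1: $\varphi_\zb$ vanishes on $H(b')$, and $\varphi_\zb(c)=1$.}
By Lemma~\ref{lem max}(b), the marker of $M_b$ at the crossing point of $\zb$ is $\zb^+$, and that of $M_{b'}$ is $\zb^*$. So $\omega_\zb$ vanishes on every arrow of $R$ and of $R^+$, and $\omega_\zb(\zb^-)=-1$.

\emph{Step 2: $\varphi_\zb$ takes only the values $0$ and $1$.}
A shortest $M_{b'}$-free path from $j$ to $b'$ avoids $\zb^+$. So $\omega_\zb\le0$ along it, and $\varphi_\zb(j)\ge0$.

Now fix a shortest $M_b$-free path $\pi$ from $j$ to $b$. We have $\omega_\zb\ge0$ on every arrow of $\pi$ other than $\zb^-$, and $\zb^-$ can only be the last arrow. So $\varphi_\zb(j)\le1$. If equality holds, then $\pi$ ends with $\zb^-$ and $\omega_\zb$ vanishes on its earlier arrows. These earlier arrows then form an $M_{b'}$-free path to $c$ along which $\varphi_\zb=1$.

The path $\pi$ does not depend on $\zb$. Therefore $\varphi_\zb(j)=1$ for at most one of the two arrows $\zb$ that start at $b$.

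\emph{Step 3: $N_j(\zb)=\varphi_\zb(j)$ defines a state $N_j$ relative to $j$.}
If $\zb$ runs over a crossing cycle, then $\sum\omega_\zb=0$, so $\sum\varphi_\zb$ is constant. By Step 1, $\varphi_\zb$ equals $1$ at the source of $\zb^-$ and $0$ at the other three vertices of the cycle. So the constant is $1$.

Let $\zb$ run over a region cycle $R$, and let $1_R$ be the indicator function of its vertices. Then $\sum\omega_\zb=\sum(\zb^+-\zb^-)=-\delta1_R$, so $\sum\varphi_\zb+1_R$ is constant. Evaluating at a vertex of $R$ shows that the constant is $1$. Thus $N_j(R)=1-[j\in R]$, as required.

By the last sentence of Step 2, every vertex is the source of an $N_j$-free arrow. So $N_j=M_j$ by Lemma~\ref{lem max}(a).
\end{proof}

\subsection{The second action}

\begin{lemma}\label{lem symmetry}
We have $h(a,j)=h(j,a)$. For every arrow $\zb\colon b\to b'$, multiplication by $z^{M_j(\zb)}$ at the vertex $j$ defines a morphism $\rho_\zb\colon T(b)\to T(b')$.
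\end{lemma}
\begin{proof}
Take a path $\pi$ from $b$ to $j$ with $M_b(\pi)=h(b,j)$ that does not return to $b$. It avoids $\zb^-$. Summing (\ref{eq reciprocity}) along $\pi$ and using $M_b(\zb)=0$ gives $M_{b'}(\pi)\le h(b,j)+M_j(\zb)$. There is an $M_{b'}$-free path from $b'$ to $b$ along the rim, so
\[h(b',j)\le h(b,j)+M_j(\zb).\]
Thus the components of $\rho_\zb$ are well defined. Summing this inequality along a path from $j$ to $a$ gives $h(a,j)\le h(j,a)$, and equality follows by exchanging $a$ and $j$.

By (\ref{eq reciprocity}), $\rho_\zb$ commutes with every arrow $\za\colon j\to j'$ other than $\zb^\pm$. If $\za=\zb^-$ then $T(b')_{j'}=0$, and if $\za=\zb^+$ then $T(b)_j=0$. So it commutes with these as well.
\end{proof}

The identity maps $T(a)_j\to T(j)_a$ form a linear involution of $T$, and this involution turns the action of $\zb$ into $\rho_\zb$. Hence the $\rho_\zb$ define a second action of $B$, which commutes with the first and has the same annihilator. We obtain an injective homomorphism
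\[\rho\colon \zL^{\op}\to\End_B(T).\]
The identification in Lemma~\ref{lem mirror} commutes with the involution, so it respects both actions.

\subsection{A complex that computes morphisms}\label{sect complex}
Fix $a$. In this subsection, markers, free arrows and the rim refer to $M_a$. For a $B$-module $X$, define a complex $C_a(X)$ in degrees $0,1,2$ by
\[\bigoplus_{j\notin H(a)}X_j\xrightarrow{\ d^0\ }
\bigoplus_{\substack{\za\colon j\to j'\text{ free,}\\ \text{not a rim arrow}}}X_{j'}\xrightarrow{\ d^1\ }
\bigoplus_{\zg\colon j\to j'\text{ marker}}X_{j}.\]
We set $x_j=0$ on the rim and $y_\za=0$ for rim arrows. The first map is $(d^0x)_\za=x_j\za-x_{j'}$. For a free path $\pi=\za_1\cdots\za_r$, put $y(\pi)=\sum_i y_{\za_i}\za_{i+1}\cdots\za_r$. The second map is $(d^1y)_\zg=y(\pi_1)-y(\pi_2)$, where $\pi_1,\pi_2$ are the two paths that complete $\zg$ to a face. They are free, and they are equal in $B$. For $y=d^0x$ the sums telescope, so $d^1d^0=0$.

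Let $E_a(X)=H^1C_a(X)$, and write $\langle\,,\rangle$ for the standard scalar product.

\begin{lemma}\label{lem complex}
We have $H^0C_a(X)=\Hom_B(T(a),X)$ and $H^2C_a(X)=0$. The functor $E_a$ is right exact, $\Ext^1_B(T(a),X)$ embeds in $E_a(X)$, and
\begin{equation}\label{eq euler}
\dim\Hom_B(T(a),X)-\dim E_a(X)=\langle g_a,\udim X\rangle.
\end{equation}
\end{lemma}
\begin{proof}
A morphism $T(a)\to X$ is determined by the images $x_j$ of the elements $1\in T(a)_j$, and these satisfy $d^0x=0$. Conversely, let $d^0x=0$. For a marker $\zg\colon j\to j'$ we have $x_j=x_{j'}\pi_1$, so $x_j\zg=x_{j'}z$. Thus
\begin{equation}\label{eq path}
x_j\pi=x_{j'}z^{M_a(\pi)}\quad\text{for every path $\pi$ from $j$ to $j'$.}
\end{equation}
Since $x_a=0$, this gives $x_jz^{h(a,j)}=0$, and $x$ defines a morphism.

The functor $C_a$ is exact, so it is enough to check $H^2=0$ for $X=S_j$. At most one marker $\zg$ starts at $j$. If there is one, then $(d^1y)_\zg=y_\eta-y_{\eta'}$, where $\eta,\eta'$ are the two arrows that end at $j$. They are not both rim arrows, since $j\ne a$. So $d^1$ is onto.

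The long exact cohomology sequence now shows that $E_a$ is right exact. It also sends an extension of $T(a)$ by $X$ to the image of $\mathrm{id}_{T(a)}$ in $E_a(X)$, and this image vanishes only if the extension splits.

Finally, let $r$ be the number of rim arrows that end at $j$, and $\mu$ the number of markers among the four arrows at $j$. The coefficient of $\dim X_j$ in the Euler characteristic of $C_a(X)$ is $[j\notin H(a)]-2+r+\mu$. This equals $\mu-1+[j=a]=g_a(j)$.
\end{proof}

\subsection{Vanishing of extensions}

\begin{prop}\label{prop vanishing}
We have $E_a(T)=0$ for all $a$, and $G^2=I$.
\end{prop}
\begin{proof}
For $\zb\colon b\to b'$, let $Y_\zb$ be the cokernel of $\rho_\zb$. As $Z(\zb)$ is disjoint from $H(b')$, we have $\dim(Y_\zb)_j=M_j(\zb)$ for every $j$. Write $\zb^*\colon c'\to c$. We claim that
\begin{equation}\label{eq bound}
\dim\Hom_B(T(a),Y_\zb)\le M_a(\zb^*).
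\end{equation}
Let $x$ be a nonzero morphism, say $x_j\ne0$. The path from $j$ to $c$ given by Proposition~\ref{prop reciprocity} acts on $Y_\zb$ by an isomorphism $(Y_\zb)_j\to(Y_\zb)_c$. So $x_c\ne0$ by (\ref{eq path}), and the space of morphisms has dimension at most one. On the other hand $x_{c'}=0$, since $c'\in H(b')$. Applying (\ref{eq path}) to $\zb^*$ shows that $M_a(\zb^*)=1$. This proves (\ref{eq bound}).

Now let $\zb$ run over a crossing cycle. Then $\sum\udim Y_\zb=(1,\dots,1)$. Since each of the $n$ markers touches two of the $2n$ segments, we have $\sum_jg_a(j)=1$. By (\ref{eq euler}) and (\ref{eq bound}),
\[1=\sum_\zb\langle g_a,\udim Y_\zb\rangle\le\sum_\zb M_a(\zb^*)-\sum_\zb\dim E_a(Y_\zb)=1-\sum_\zb\dim E_a(Y_\zb).\]
Therefore, for every arrow $\zb$,
\begin{equation}\label{eq opposite}
E_a(Y_\zb)=0\qquad\text{and}\qquad\sum_jg_a(j)M_j(\zb)=M_a(\zb^*).
\end{equation}
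By right exactness, every map $E_a(\rho_\zb)$ is onto. Each vertex is the end of arbitrarily long paths, and these act by zero on $T$. Hence $E_a(T(b'))=0$ for all $b'$.

Let $\zb$ run over the four arrows at a segment $b$. The arrows $\zb$ and $\zb^*$ together are the eight arrows at the two endpoints of $b$, which carry two markers. So (\ref{eq opposite}) gives
\begin{align*}
\sum_jg_a(j)g_j(b)&=\sum_jg_a(j)\Big(\sum_\zb M_j(\zb)-1+[j=b]\Big)\\
&=\Big(2-\sum_\zb M_a(\zb)\Big)-1+g_a(b)=[a=b].\qedhere
\end{align*}
\end{proof}

By right exactness, $E_a$ vanishes on $\Fac T$. Hence $\Ext^1_B(T,\Fac T)=0$.

\subsection{The endomorphism algebra and the duality}
On $\zL$-modules, $C_a$ has the form $\Hom_\zL(P^\bullet,-)$ for a complex $P^2\to P^1\to P^0$ of projective $\zL$-modules. Since $H^2C_a(P^2)=0$, the first map is a split monomorphism. Put $P_1=P^1/P^2$ and $P_0=P^0$. By Lemma~\ref{lem complex}, the induced map $P_1\to P_0$ has cokernel $T(a)$, and $E_a(X)$ is the cokernel of $\Hom(P_0,X)\to\Hom(P_1,X)$.

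The module $T$ is faithful over $\zL$, so $P_1$ embeds in a sum of copies of $T$. This embedding factors through $P_0$, because $E_a(T)=0$. We therefore have a projective resolution
\begin{equation}\label{eq resolution}
0\to P_1\to P_0\to T(a)\to0,\qquad [P_0]-[P_1]=\sum_jg_a(j)\,[e_j\zL].
\end{equation}
In particular, $E_a=\Ext^1_\zL(T(a),-)$ on $\zL$-modules.

Consider the symmetric matrix $\mathsf H=(h(a,b))$ and the Cartan matrix $\mathsf C=(\dim e_a\zL e_b)$. The resolution (\ref{eq resolution}) gives $\mathsf H=G\mathsf C$. By (\ref{eq euler}) and Proposition~\ref{prop vanishing},
\[\dim\Hom_B(T(a),T(b))=(G\mathsf H)_{ab}=(G^2\mathsf C)_{ab}=\mathsf C_{ab}.\]
So the injection $\rho$ is an isomorphism. Each $T(b')$ is nonzero, since it has a quotient $Y_\zb\neq0$. As $\zL$ is basic, the $T(a)$ are indecomposable and pairwise non-isomorphic.

With respect to the second action, $\Hom(T(a),T)\cong e_a\zL$ and $\Hom(e_j\zL,T)\cong T(j)$. Applying $\Hom(-,T)$ to (\ref{eq resolution}) therefore gives an exact sequence
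\begin{equation}\label{eq coresolution}
0\to e_a\zL\to T^0\to T^1\to0,\qquad T^0,T^1\in\operatorname{add}T.
\end{equation}
Thus $T$ is a tilting $\zL$-module. By Lemma~\ref{lem mirror}, the same holds for $DT$, so $T$ is also cotilting.

Consequently $-\otimes^{\mathbf L}_\zL DT$ is an equivalence, and
\[F=\RHom_\zL(-,T)\cong D(-\otimes^{\mathbf L}_\zL DT)\]
is a duality of $D^b(\operatorname{mod}\zL)$. The involution of $T$ makes $F$ adjoint to itself, so $F^2\cong\mathrm{id}$. We have seen that $F$ exchanges $e_a\zL$ and $T(a)$. This proves Theorem~\ref{thm main}(c), with $\mathbb D=F[1]$.

Corollary~\ref{cor} follows as well. The bound on the injective dimension comes from (\ref{eq coresolution}) and the fact that $T$ is cotilting, and on the other side from Lemma~\ref{lem mirror}.

\subsection{The Gabriel quiver}
The Gabriel quiver of $\zL$ is contained in $Q$, which has no multiple arrows. So it suffices to find, for every arrow $\zb\colon b\to b'$ of $Q$, a non-split extension of $S_b$ by $S_{b'}$ that is a subquotient of $T$.

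Let $p$ and $R$ be the crossing point and the region of $\zb$. Choose the shading so that $R$ is unshaded. Since $K$ is prime and $R$ is not a bigon, the boundary of $R$ in $\Gamma$ is a simple cycle of length at least three. Its edge $p$ joins the regions $R^-$ and $R^+$ of $\zb^-$ and $\zb^+$. Extend this cycle minus $p$ to a spanning tree. Let $S$ be a third vertex of the cycle, and let $j$ be a segment of $S$ that does not lie on $R$.

Let $M$ be the state relative to $j$ given by this tree. The region $R$ is a leaf of the dual tree and is not its root, so $\zb$ is a marker. The tree leaves $R^-$ through the other endpoint of $b$, and it leaves $R^+$ through the other endpoint of $b'$. Hence both outgoing arrows of $b$ and both incoming arrows of $b'$ are markers of $M$.

Write $M=M_j-\delta u$ with $u(j)=0$. Then $M+\delta1_b$ and $M-\delta1_{b'}$ are states as well, and so $T(j)$ has the subquotient $L(u-1_b)/L(u+1_{b'})$. It is spanned by $z^{u(b)-1}$ at $b$ and $z^{u(b')}$ at $b'$. The equation $M(\zb)=1$ says that $u(b')=u(b)-1+M_j(\zb)$, so $\zb$ maps the first vector to the second. Thus $\zL$ has Gabriel quiver $Q$, which completes the proof of Theorem~\ref{thm main}(b).

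\subsection{Uniqueness}
The following result completes Theorem~\ref{thm main}(a), and it identifies Definition~\ref{def T} with the module of \cite{BMS1}.

\begin{prop}\label{prop unique}
Let $X$ be a $B$-module whose submodules have the same set of dimension vectors as those of $T(a)$. Then $X\cong T(a)$.
\end{prop}
\begin{proof}
Let $X'\subset X$ be the sum of the images of all morphisms from $T(a)$. Since $E_a(X')=0$, we have $\Hom(T(a),X/X')=0$. By assumption, $X/X'$ has the dimension vector of a quotient $Y$ of $T(a)$, and $E_a(Y)=0$. By (\ref{eq euler}),
\[\dim\Hom(T(a),Y)=\langle g_a,\udim X/X'\rangle\le0.\]
So $Y=0$ and $X'=X$.

A quotient of $T(a)$ that is supported at one vertex is killed by $z$, so it has dimension at most one. Therefore the top of $X$ is multiplicity free. For each of its simple summands, the morphisms $T(a)\to X$ that induce zero on that summand form a proper subspace. A morphism outside these finitely many subspaces is onto, and it is an isomorphism because the dimensions agree.
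\end{proof}

\section{Tilting over the Jacobian algebra}\label{sect criterion}

In this section we prove Theorem~\ref{thm criterion}. The equivalence of (i) and (ii) follows from Theorem~\ref{thm main}(c), since tilting modules are faithful. The implication (ii) $\Rightarrow$ (iii) is the fact recalled at the end of section~\ref{sect prelim}.

\subsection{Proof that (iii) implies (iv)}
Let $\Hom(X,T)=0$. Since $T$ is cotilting, $FX=Y[-1]$ for some $\zL$-module $Y$. Then
\[\Ext^1_\zL(T,X)\cong\Hom\big(F(X[1]),FT\big)=\Ext^2_\zL(Y,\zL)=0.\]
If also $\Hom(T,X)=0$, then $\RHom_\zL(T,X)=0$, and so $X=0$.

\subsection{Counting the missing relations}
For a segment $b$ and a $B$-module $X$, consider the complex
\[\mathcal K_b(X)\colon\quad X_b\longrightarrow\bigoplus_{b\to d}X_d\longrightarrow\bigoplus_{c\to b}X_c\longrightarrow X_b\]
in degrees $0,\dots,3$. The outer maps are given by the arrows, and the middle map by the second cyclic derivatives of $W$, as in \cite[Section 10]{DWZ}. The last three terms arise by tensoring $X$ with the beginning of the projective resolution of the simple left module at $b$ that is given by the arrows and relations. Hence
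\[H^3\mathcal K_b(X)=D\Hom_B(X,S_b),\qquad H^2\mathcal K_b(X)=D\Ext^1_B(X,S_b).\]
Apply $\mathcal K_b$ to $T$ with its second action. With respect to the first action, the result is a complex $\mathcal K_b$ with terms in $\operatorname{add}T$. Let $H^i_b$ be its cohomology modules.

\begin{lemma}\label{lem relations}
We have $\Hom(T,H^2_b)=0=\Hom(H^1_b,T)$, and
\begin{equation}\label{eq relations}
\dim\Ext^1_B(e_a\zL,S_b)=\dim E_a(H^1_b).
\end{equation}
\end{lemma}
\begin{proof}
By the involution, the component of $\mathcal K_b$ at a vertex $j$ is $\mathcal K_b(T(j))$. The inclusions
\[\Ext^1_\zL(T(j),S_b)\subset\Ext^1_B(T(j),S_b)\subset E_j(S_b)\]
are equalities, by (\ref{eq resolution}). So (\ref{eq euler}) gives $\dim(H^3_b)_j-\dim(H^2_b)_j=g_j(b)$. Since $G^2=I$, it follows that
\begin{equation}\label{eq H23}
\langle g_a,\udim H^3_b-\udim H^2_b\rangle=[a=b].
\end{equation}

Next, $\Hom(T(a),\mathcal K_b)=\mathcal K_b(e_a\zL)$. The functor $E_a$ vanishes on the terms of $\mathcal K_b$, and $T(a)$ has projective dimension at most one over $\zL$. So there are exact sequences
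\[0\to E_a(H^{i-1}_b)\to H^i\mathcal K_b(e_a\zL)\to\Hom(T(a),H^i_b)\to0.\]
For $i=3$ the middle term has dimension $[a=b]$. Comparing this with (\ref{eq H23}) and (\ref{eq euler}) yields
\[\dim\Hom(T(a),H^2_b)+\dim E_a(H^3_b)=0.\]
Thus $\Hom(T,H^2_b)=0$, and the sequence for $i=2$ gives (\ref{eq relations}).

Finally, $D\mathcal K_b$ is the corresponding complex for the reflected diagram, with degree $i$ in place of $3-i$. So $\Hom(DT,DH^1_b)=0$.
\end{proof}

\subsection{Proof that (iv) implies (ii)}
Let $X$ be the quotient of $H^1_b$ by the sum of the images of all morphisms from $T$. Then $\Hom(T,X)=0$, because $\Ext^1(T,\Fac T)=0$. Also $\Hom(X,T)=0$, by Lemma~\ref{lem relations}. So $X=0$ by (iv), which means that $H^1_b\in\Fac T$. By (\ref{eq relations}), we get $\Ext^1_B(e_a\zL,S_b)=0$ for all $a$ and $b$.

Suppose that $e_aB\to e_a\zL$ has a nonzero kernel. Since $B$ is complete, this kernel has a nonzero image in a finite dimensional quotient of $e_aB$ that maps onto $e_a\zL$. A simple quotient $S_b$ of that image gives an extension of $e_a\zL$ by $S_b$. This extension has a simple top, so it does not split, a contradiction. Hence $B=\zL$. \qed

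\section{Applications}\label{sect appl}

\subsection{Diagrams for which the conjecture holds}
We prove Theorem~\ref{thm links}(a). Let $K$ be as in the statement, and fix $k$ with $0\le k\le m-1$.

Draw $K$ on a cylinder, with its crossing points at the points $(x,y)\in\ZZ/2q\times\{1,\dots,m-1\}$ for which $x+y-k$ is odd. The remaining points of this set represent regions. There are two more regions, the caps, which fill the rows $y=0$ and $y=m$. This diagram is prime. The four regions at a crossing point lie to its north, east, south and west, and we call the four arrows there $\mathsf N,\mathsf E,\mathsf S,\mathsf W$.

The segments between a region in row $y$ and a region in row $y+1$ form the \emph{level} $y$. Let $\mathbf 1_y$ be its indicator vector. Let $a$ be the segment between the regions $(0,k)$ and $(1,k+1)$.

\begin{lemma}\label{lem levels}
For $0\le y\le m-1$, we have $\langle g_a,\mathbf 1_y\rangle=[y=m-1-k]$.
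\end{lemma}
\begin{proof}
We write down $M_a$. Put
\begin{align*}
x_1(y)&=1-m+|y-m+k|,& x_2(y)&=-1-|y-k|,\\
x_3(y)&=2+|y-k-1|,& x_4(y)&=m-|y-m+k+1|.
\end{align*}
Divide the crossing points of row $y$ into four consecutive blocks, with the following markers.
\[\begin{array}{lll}
\mathrm{I}&x_1(y)\le x\le x_2(y)&\mathsf S\\
\mathrm{II}&x_2(y)<x<x_3(y)&\mathsf E\text{ if }y\le k,\text{ and }\mathsf W\text{ otherwise}\\
\mathrm{III}&x_3(y)\le x\le x_4(y)&\mathsf N\\
\mathrm{IV}&x_4(y)<x<x_1(y)+2q\quad&\mathsf E\text{ if }y\ge m-k,\text{ and }\mathsf W\text{ otherwise}
\end{array}\]
The assumption $q\ge m$ gives $x_4(y)+2\le x_1(y)+2q$, so the blocks do not overlap. Block II is never empty. The sizes of blocks I and III are
\[S_y=\tfrac12\big(m-|y-k|-|y-m+k|\big),\qquad N_y=\tfrac12\big(m-|y-k-1|-|y-m+k+1|\big).\]
Both expressions vanish for $y=0$ and $y=m$.

\emph{This is a state relative to $a$.} The regions of row $y$ receive markers from block I of row $y+1$, from block III of row $y-1$, and from blocks II and IV of row $y$. Read $\mathsf E$ as a shift by $+1$ and $\mathsf W$ as a shift by $-1$. The differences $x_4(y-1)-x_4(y)$ and $x_1(y+1)-x_1(y)$ both equal the shift of block IV. The difference $x_2(y+1)-x_2(y)$ equals the shift of block II unless $y=k$, and $x_3(y-1)-x_3(y)$ equals it unless $y=k+1$. So every region of the row receives exactly one marker, except for $(0,k)$ and $(1,k+1)$, which receive none. The caps receive $S_1=[k\ge1]$ and $N_{m-1}=[k\le m-2]$ markers, as required.

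\emph{This state is maximal.} A segment whose two outgoing arrows are markers would give one of four patterns.
\begin{enumerate}
\item $\mathsf E$ at $(x,y)$ and $\mathsf W$ at $(x+1,y+1)$. For $k=m-1$ there is no marker $\mathsf W$. For $k\le m-2$, block III is never empty. If $(x,y)$ has the marker $\mathsf E$, then $(x+1,y+1)$ is either in the block with the same number and has the marker $\mathsf E$, or it is the first point of block III.
\item $\mathsf N$ at $(x,y)$ and $\mathsf S$ at $(x-1,y+1)$. The first condition gives $1\le x-1\le m-1$, whereas block I lies between $1-m$ and $-1$. These ranges are disjoint modulo $2q$.
\item $\mathsf S$ at $(x,1)$ and $\mathsf W$ at $(x+2,1)$. Here $k\ge1$, so block II of row $1$ has the marker $\mathsf E$.
\item $\mathsf E$ at $(x,m-1)$ and $\mathsf N$ at $(x+2,m-1)$. Here $k\le m-2$, so block II of row $m-1$ has the marker $\mathsf W$.
\end{enumerate}
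None of the patterns occurs, so the state is $M_a$ by Lemma~\ref{lem max}.

In row $y$, a marker $\mathsf N$ touches two segments of level $y$, a marker $\mathsf S$ touches two of level $y-1$, and the other markers touch one of each. Therefore
\[\langle g_a,\mathbf 1_y\rangle=(N_y-N_{y+1})+(S_{y+1}-S_y)+[y=k].\]
Now $N_{y+1}-N_y=1-[y\ge k+1]-[y\ge m-k-1]$ and $S_{y+1}-S_y=1-[y\ge k]-[y\ge m-k]$. The lemma follows.
\end{proof}

We verify condition (iv) of Theorem~\ref{thm criterion}. Suppose $\Hom(T,X)=0=\Hom(X,T)$. The dihedral group generated by $x\mapsto x+2$ and $x\mapsto-x$ acts on the underlying curve of $K$, and it is transitive on every level. The twist of $X$ by a rotation has the same two vanishing properties. By Lemma~\ref{lem mirror}, so does the twist of $DX$ by a reflection.

Let $\widetilde X$ be the direct sum of all these twists. Its dimension vector has the form $\sum_yd_y\mathbf 1_y$. By Lemma~\ref{lem levels} and (\ref{eq euler}),
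\[d_{m-1-k}=\langle g_a,\udim\widetilde X\rangle=-\dim E_a(\widetilde X)\le0.\]
This holds for every $k$, so $X=0$. Thus $T$ is a tilting $B$-module.

By a theorem of Manturov \cite{Ma}, every link is the closure of a braid obtained from some $(s_1\cdots s_{m-1})^q$ by switching crossings. We may append $(s_1\cdots s_{m-1})^m$ with its crossings chosen so that the strands lie at $m$ different heights. The appended braid is pure and layered, hence trivial. So we may assume that $q\ge m$. For this diagram, Conjecture~\ref{conj}(b) holds by Theorem~\ref{thm main}, and (c) and (d) hold by \cite{BMS2}. \qed

\subsection{Diagrams with an infinite dimensional Jacobian algebra}
We prove Theorem~\ref{thm links}(b). Take a prime diagram of the given link, which exists by part (a), and draw two small concentric circles around a crossing point $p$. There are four quadrilateral regions between the circles. Let $\zg$ be the oriented cycle that runs along the inside of the outer circle. It uses two consecutive arrows in each of the four quadrilaterals, and two consecutive arrows at each crossing point of the outer circle.

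On each circle, replace one crossing point by a twist with two crossing points. This creates a bigon, adds a side to two opposite regions, and joins the circle to one of the strands through $p$. The diagram is still prime. The cycle $\zg$ becomes one arrow longer, inside a region that has gained a side, and it does not use the arrows of the new bigons.

Near $p$, the diagram now consists of two arcs with the same ends as the original two strands. Choose the new crossings so that each arc is descending, and so that the arc which replaces the upper strand lies above the other one. The new diagram then represents the same link.

In every face of length $d$ that contains an arrow of $\zg$, a power of $\zg$ uses at most $d-2$ consecutive arrows. So no subpath of $\zg^r$ is a term of a relation, and the coefficient of $\zg^r$ is a continuous linear form that vanishes on the Jacobian ideal. The powers of $\zg$ are therefore linearly independent in $B$. Hence $B$ is infinite dimensional, and in particular $B\ne\zL$. \qed

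\end{document}
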